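\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\comp}{comp}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\setlist[enumerate]{label=(\roman*),leftmargin=9mm}

\title{Zooming out of planar graphs with additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a network can be covered by $k$ balls of radius $\beta$, and by no fewer.
Any smaller network that reproduces its distances up to an additive error of $\beta$ then needs at least $k$ vertices.
We prove that this bound is attained, up to polylogarithmic factors, by every edge-weighted plane graph whose faces are shorter than $\beta$.
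Such a graph has a weighted minor with $k\log^{\cO(1)}k$ vertices in which all distances, however long, are correct up to an additive error of $\beta\log^{\cO(1)}k$.
There is no multiplicative error, and no dependence on the size or diameter of the graph.
A longer face $f$ adds $(\ell(f)/\beta)^2$ to the parameter $k$.
As consequences, every $n$-vertex planar triangulation has a spanner with additive error $B$ and only $n+\tO(n/B)$ edges, and every Riemannian sphere contains, at every scale, a network of nearly minimum size with purely additive error.
\end{abstract}

\maketitle

\section{Introduction}

A map that is viewed from far away shows fewer vertices and edges than the network it represents, and one can still read off long distances from it.
Bernstein, D\"aubel, Disser, Klimm, M\"utze and Smolny~\cite{BDDKMS} took this picture, with road networks as the guiding example, as the starting point for their theory of distance-preserving contractions.
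Contracting edges reduces the number of vertices, which is something a spanner cannot do.
They also suggested using the two operations together.

In this paper we ask how far a planar network can be compressed if we insist on a \emph{purely additive} error, so that the error is bounded in terms of the resolution of the map and does not grow with the distance.
We first delete edges, then contract edges, and finally assign new lengths to the remaining edges.
The last step is not part of the model in~\cite{BDDKMS}, but it cannot be avoided: without it, a path with unit length edges loses at most $\beta$ edges at error~$\beta$.

There is an obvious limit to such a compression.
A \emph{$\beta$-net} of a graph is a set $X$ of vertices such that every vertex has distance at most $\beta$ from~$X$.
If distances are preserved up to an error of $\beta$, then choosing one vertex from each super-vertex gives a $\beta$-net.
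So the size $k$ of a smallest $\beta$-net is a lower bound on the number of super-vertices.
The difficulty in approaching this bound is that errors accumulate.
If we contract a cluster around each net vertex, a long path may pick up an error of order $\beta$ in every cluster it visits.
The problem is nontrivial already for the Euclidean plane, where any periodic graph with bounded degrees and edge lengths has a multiplicative error in some direction.
We show that planarity alone makes it possible to avoid this accumulation.

\subsection{Our results}

Let $G$ be a connected plane graph with $n$ vertices and positive edge lengths $\ell$, and let $X$ be a $\beta$-net of size~$k$.
We write $\ell(f)$ for the length of the boundary walk of a face $f$, and we define
\begin{equation}\label{eq:K}
K:=2+k+\sum_f \lfloor \ell(f)/\beta\rfloor^2 ,
\end{equation}
where the sum is over all faces, including the outer one.
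Informally, $K$ counts the pixels of a map of $G$ at resolution $\beta$, including those inside long faces.
If all faces are shorter than $\beta$, then $K=k+2$.
All constants hidden in $\cO(\cdot)$ are absolute, and $\tO(\cdot)$ also hides polylogarithmic factors.

\subsubsection*{Spanners and contractions}
Our first result says that a spanning tree and $\tO(K)$ further edges preserve all distances.

\begin{thm}\label{thm:spanner}
The graph $G$ has a spanning subgraph $H$ with $n+\cO(K\log^{13}K)$ edges such that
\[
\dist_H(u,v)\le \dist_G(u,v)+\cO(\beta\log^6K)\qquad\text{for all vertices }u,v.
\]
Repeatedly deleting vertices of degree $1$ that are not in $X$ turns $H$ into a graph $H^\circ$ of total length $\cO(\beta K\log^8K)$.
\end{thm}

Contracting this spanner gives the main result.
For a vertex $u$, we write $\bar u$ for the super-vertex containing it.

\begin{thm}\label{thm:minor}
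There are a spanning subgraph $H$ of $G$, a set $C\subseteq E(H)$ and edge lengths on the contracted graph $H/C$ such that $H/C$ has $\cO(K\log^{13}K)$ vertices and
\[
\big|\dist_{H/C}(\bar u,\bar v)-\dist_G(u,v)\big|=\cO(\beta\log^6K)\qquad\text{for all vertices }u,v\text{ of }G.
\]
\end{thm}

By the lower bound above, Theorem~\ref{thm:minor} is optimal up to polylogarithmic factors in size and error for \emph{every single} plane graph with faces shorter than~$\beta$.
It needs no assumption on degrees, doubling dimension or the ratio between edge lengths.

\subsubsection*{Unit lengths and surfaces}
Planar graphs have $\cO(n)$ edges to begin with, so the relevant measure for their spanners is the number of edges beyond a spanning tree.

\begin{cor}\label{cor:unit}
For every $B\ge1$, every connected plane graph with $n\ge 2$ vertices and unit length edges has a spanner with additive error $B$ and at most
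\[
n+\cO\Big(\Big(\frac nB+\sum_f\frac{\ell(f)^2}{B^2}\Big)\log^{\cO(1)}n\Big)
\]
edges.
For graphs with bounded face lengths, such as triangulations, this is $n+\tO(n/B)$.
\end{cor}

In particular, triangulations have spanners with $(1+o(1))n$ edges and polylogarithmic additive error.
As the bounds in Theorem~\ref{thm:spanner} on $H^\circ$ and on the error do not involve $n$, they also apply in the continuous setting, with no assumption on curvature or area.

\begin{cor}\label{cor:sphere}
Let $X$ be a set of $k\ge2$ points on a Riemannian $2$-sphere such that every point of the sphere has distance at most $\beta$ from $X$.
Then there is a graph embedded in the sphere that contains $X$, has $\cO(k\log^{13}k)$ vertices and edges and total length $\cO(\beta k\log^8k)$, and connects any two points of $X$ by a path that exceeds their distance by $\cO(\beta\log^6k)$.
\end{cor}

We have not tried to optimize the logarithmic factors.
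We do not know whether the contribution of long faces in~\eqref{eq:K} can be removed, and for graphs with very long faces our bounds may be trivial.
Our methods use planarity throughout and say nothing about general graphs.

\subsection{Comparison with previous results}

The vertex reduction proved in~\cite{BDDKMS} applies to graphs of large minimum degree and has a multiplicative error.
For planar graphs, the closest results concern small graphs that preserve the distances between $k$ terminals, and they can be applied with the net $X$ as terminals.
They are listed in Table~\ref{tab:results}.
To turn a stretch of $1+\varepsilon$ into an additive error of $\beta$, one needs $\varepsilon$ to be $\beta$ divided by the diameter.
This ratio is about $k^{-1/2}$ for a square grid and can be as small as $1/k$, so the resulting bounds are polynomially larger than~$k$.

\begin{table}[ht]
\caption{Compressing a plane graph with a $\beta$-net of size $k$ and faces shorter than $\beta$. The error is stated for two net vertices at distance $d$. The first three results do not need the assumption on faces.}
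\label{tab:results}
\small
\begin{tabular}{llll}
\toprule
Compressed graph & Error & Vertices & Reference\\
\midrule
minor & $0$ & $\cO(k^4)$ & \cite{KNZ}\\
minor & $\varepsilon d$ & $\tO(k^2/\varepsilon^2)$ & \cite{CGH}\\
planar graph & $\varepsilon d$ & $\tO(k/\varepsilon^{\cO(1)})$ & \cite{CKT}\\
minor & $\tO(\beta)$ & $\tO(k)$ & Theorem~\ref{thm:minor}\\
\bottomrule
\end{tabular}
\end{table}

Purely additive guarantees are known in special geometries.
Aldous and Kendall~\cite{AK} used Poisson lines to build short networks in the Euclidean plane whose routes have logarithmic excess on average.
Burago and Ivanov~\cite{BI} showed that the Euclidean plane, and Gromov hyperbolic spaces of bounded geometry, can be approximated with bounded additive error by graphs with bounded degrees and edge lengths, and they asked about other manifolds.
Corollary~\ref{cor:sphere} gives such an approximation for every Riemannian sphere, at a polylogarithmic loss in size and error.

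Our proof follows the idea of Aldous and Kendall to sample random lines.
In place of the invariant measure on Euclidean lines we use the weights in the circular decomposition~\cite{BD} of the boundary distances of a disc.
The lines are combined by uncrossing paths, a standard tool for planar graphs (see e.g.~\cite{Klein,CKT}).
To bound their total length we apply Stokes' formula to the distance functions of boundary vertices.
This is a discrete form of an argument of Ivanov~\cite{Ivanov} on minimal fillings, and we arrange it so that the size of a net takes the place of area.
We also use shortest path separators~\cite{LT,Thorup}, clustering by exponential shifts~\cite{MPVX}, and random ranks in the spirit of~\cite{TZ}.

\subsection{Further related work}

For general graphs, Abboud and Bodwin~\cite{AB} proved that no representation with $n^{4/3-\varepsilon}$ bits achieves subpolynomial additive error.
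Partitions of planar and minor-free graphs whose quotients preserve distances up to a constant factor were constructed by Chang et al.~\cite{CCLMST}.
Benjamini~\cite{Benjamini} studies additive spanners of average degree close to two in Cayley graphs.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation and states an intermediate result on triangulations.
Section~\ref{sec:discs} treats distances between boundary vertices of a disc.
In Section~\ref{sec:triang} we decompose a triangulation into discs and prove the intermediate result.
Section~\ref{sec:general} derives the theorems and corollaries stated above.

\section{Preliminaries}
\label{sec:prelim}

Plane graphs are embedded in the sphere.
They may have parallel edges, but no loops.
A \emph{triangulation} is a plane graph all of whose faces are triangles.
We write $\comp(A)$ for the number of components of a graph $A$ and $\cyc(A):=|E(A)|-|V(A)|+\comp(A)$ for its cycle rank.
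A plane graph $A$ has $\cyc(A)+1$ faces.
We use the following standard facts.
For any two subgraphs $A,B$ of a graph,
\begin{equation}\label{eq:union}
\cyc(A\cup B)\le\cyc(A)+\cyc(B)+\comp(A\cap B),
\end{equation}
and if $A$ and $B$ are connected, then
\begin{equation}\label{eq:inter}
\comp(A\cap B)\le\cyc(A\cup B)+1.
\end{equation}
The next lemma is immediate from Euler's formula.

\begin{lem}\label{lem:bip}
If a simple planar bipartite graph has classes $A$ and $B$, and every vertex of $A$ has at least three neighbors, then $|A|\le2|B|$.
\end{lem}

A \emph{dyadic block} of a list consists of the entries whose positions lie in an interval of the form $[s2^e,(s+1)2^e)$.
In a list with $r\ge2$ entries, each entry lies in $\cO(\log r)$ dyadic blocks, and each contiguous sublist is a disjoint union of $\cO(\log r)$ of them.

Edge lengths are \emph{generic} if different multisets of edges with multiplicities at most two have different total lengths.
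This can be achieved by an arbitrarily small perturbation.
Most of our work goes into the following result.

\begin{thm}\label{thm:triang}
Let $T$ be a triangulation with generic edge lengths, all at most $\gamma$, and with a $\gamma$-net $Y$ of size at most $N$, where $N\ge2$.
Let $L:=\log_2N$.
Then there is a family $\mathcal W$ of $\cO(NL^6)$ walks of total length $\cO(\gamma NL^6)$ whose union $U$ has the following properties.
\begin{enumerate}
\item Any two vertices $u,v$ are joined by a walk in $T$ of length at most $\dist_T(u,v)+\cO(\gamma L^3)$ that lies in $U$, except for $\cO(L^3)$ subwalks of length $\cO(\gamma)$ each.
\item We have $\cyc(U)=\cO(NL^{13})$.
\item We have $\cyc(W\cup Q)=\cO(L^2)$ for every $W\in\mathcal W$ and every shortest path $Q$ in $T$.
\end{enumerate}
\end{thm}

The parameters $\gamma$, $N$ and $L$ keep this meaning for the rest of the paper.

\section{Lines in a disc}
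\label{sec:discs}

In this section we select few shortest paths in a disc that approximately realize all distances between its boundary vertices.

A \emph{disc} is a plane graph $D$ whose outer face is bounded by a cycle $t_0,t_1,\dots,t_M=t_0$ and whose other faces are triangles.
We assume that all edges have length at most $\gamma$ and that shortest paths are unique.
We abbreviate $d(a,b):=\dist_D(t_a,t_b)$, and we identify the boundary edge $t_it_{i+1}$ with its index $i\in\{0,\dots,M-1\}$.
We make three further assumptions.
\begin{itemize}[leftmargin=9mm]
\item The boundary is divided into $\cO(L)$ \emph{sides}, each of which is a shortest path or a single edge. One side starts at $t_0$.
\item There is a set $Y_D$ of $\kappa$ inner vertices such that every vertex has distance at most $\gamma$ from $Y_D$ or from the boundary.
\item The number $m:=1+\ell(\partial D)/\gamma$, where $\ell(\partial D)$ is the length of the boundary, is at most~$N^{\cO(1)}$.
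\end{itemize}
A \emph{pair} is a pair $(i,j)$ of boundary edges with $i<j$.
Its \emph{line} is the shortest path from $t_i$ to $t_{j+1}$.
For $a\le b$, the pair \emph{separates} $t_a$ and $t_b$ if exactly one of $i$ and $j$ lies in $[a,b)$.

\begin{thm}\label{thm:disc}
There is a random set $\Pi$ of pairs such that the following holds.
\begin{enumerate}
\item We always have $|\Pi|=\cO(L^4m)$, and the lines of $\Pi$ have total length $\cO(L^4\gamma(\kappa+m))$.
\item Any two boundary vertices $t_p,t_q$ are always joined by a walk of length at most $d(p,q)+\cO(\gamma L^2)$ that consists of $\cO(L^2)$ subpaths of sides and of lines of $\Pi$.
\item For all $a,b$, the number of pairs in $\Pi$ separating $t_a$ and $t_b$ is always $\cO(L^4(1+d(a,b)/\gamma))$, and its expectation is $\cO(L^4d(a,b)/\gamma)$.
\end{enumerate}
\end{thm}

\subsection{A measure on pairs}

For $i\ne j$ we define $w_{ij}=w_{ji}$ by
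\[
2w_{ij}:=d(i,j)+d(i+1,j+1)-d(i,j+1)-d(i+1,j).
\]
A $t_i$-$t_j$-path and a $t_{i+1}$-$t_{j+1}$-path have a common vertex.
Exchanging their tails at this vertex shows that $w_{ij}\ge0$.
If $i$ and $j$ belong to the same side, then $w_{ij}=0$.
For $A\subseteq\mathbb Z^2$, let $w(A)$ be the sum of $w_{ij}$ over all pairs $(i,j)\in A$.
The sum over a rectangle telescopes: for $p\le a\le b\le b'$ we have
\begin{equation}\label{eq:rect}
d(p,b)+d(a,b')-d(p,b')-d(a,b)=2w\big([p,a)\times[b,b')\big).
\end{equation}
The same telescoping for a cyclic interval and its complement gives
\begin{equation}\label{eq:crofton}
w\big(\{\text{pairs separating $t_a$ and $t_b$}\}\big)=d(a,b).
\end{equation}
We divide the boundary edges greedily into $\cO(m)$ \emph{groups} of consecutive edges, each of total length at most $\gamma$.
By~\eqref{eq:crofton}, the pairs with an entry in a given group have total weight at most~$\gamma$.

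The following estimate is the reason why our results depend only on the size of a net.

\begin{lem}\label{lem:area}
We have $\sum_{i<j}w_{ij}\,d(i,j+1)=\cO(\gamma^2(\kappa+m))$.
\end{lem}

\begin{proof}
Let $f_i(v):=\dist_D(t_i,v)$, with indices modulo $M$.
For arbitrary vertices $u,v$, not necessarily adjacent, let $\delta_i(u,v):=f_i(v)-f_i(u)$ and
\[
\omega(u,v):=\sum_{i=0}^{M-1}\frac{f_i(u)+f_i(v)+f_{i+1}(u)+f_{i+1}(v)}4\,\big(\delta_{i+1}(u,v)-\delta_i(u,v)\big).
\]
Note that $\omega(v,u)=-\omega(u,v)$.
For a cyclic sequence $Z=(v_0,\dots,v_r=v_0)$ of vertices, let $\omega(Z):=\sum_s\omega(v_s,v_{s+1})$ and $|Z|:=\sum_s\dist_D(v_s,v_{s+1})$.

\smallskip\noindent\underline{Claim 1:}
Every cyclic sequence $Z$ satisfies $|\omega(Z)|\le2|Z|^2$.

\smallskip\noindent\underline{Proof of Claim 1:}
Fix $u$ and $v$, and let $g(x):=\dist_D(x,v)-\dist_D(x,u)$.
This function does not decrease along a shortest path towards $u$, and it does not increase along a shortest path towards~$v$.
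Hence, for every real $c$, each of the sets $\{g>c\}$ and $\{g\le c\}$ is empty or connected.
Two disjoint connected sets cannot alternate along the boundary of a disc, so the cyclic sequence of the numbers $\delta_i(u,v)=g(t_i)$ crosses each level $c$ at most twice.
As $|g|\le\dist_D(u,v)$, we obtain
\begin{equation}\label{eq:variation}
\sum_i|\delta_{i+1}(u,v)-\delta_i(u,v)|\le4\dist_D(u,v).
\end{equation}
For each $i$, the numbers $\delta_i(v_s,v_{s+1})$ sum to zero along $Z$.
So $\omega(Z)$ does not change if we replace each $f_i$ by $f_i-f_i(v_0)$.
After this replacement, all fractions in the definition of $\omega$ have absolute value at most $|Z|/2$, and the claim follows from~\eqref{eq:variation}.
\hfill$\lrcorner$

\smallskip\noindent\underline{Claim 2:}
The boundary cycle $Z_0=(t_0,\dots,t_M)$ satisfies $\omega(Z_0)=\cO(\gamma^2(\kappa+m))$.

\smallskip\noindent\underline{Proof of Claim 2:}
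We partition the vertices into $\cO(\kappa+m)$ connected cells.
Each vertex of $Y_D$ is the center of a cell.
For each group, the vertices $t_i$ with $i$ in this group are put into one cell, whose center is the first of them.
The remaining vertices join these cells along a shortest path forest rooted at $Y_D$ and the boundary.
Every vertex $v$ has distance at most $2\gamma$ from the center $c(v)$ of its cell.

Orient all inner triangles consistently with $Z_0$.
Inner edges cancel, so $\omega(c(Z_0))$ is the sum of $\omega(c(\Delta))$ over all inner triangles $\Delta$.
A triangle meeting at most two cells contributes zero.
By Lemma~\ref{lem:bip}, applied after contracting the cells, only $\cO(\kappa+m)$ triangles meet three cells.
Each of them contributes $\cO(\gamma^2)$ by Claim~1.
Finally, $\omega(Z_0)-\omega(c(Z_0))$ is the sum of $\omega(Z)$ over $\cO(m)$ sequences $Z$, each of which follows the edges of one group and returns to its start.
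These sequences have $|Z|\le2\gamma$, and Claim~1 applies again.
\hfill$\lrcorner$

\smallskip
It remains to evaluate $\omega(Z_0)$.
Let $\bar d_{ij}$ be the average of the four distances in the definition of $w_{ij}$.
The $i$-th summand of $\omega(t_j,t_{j+1})$ equals $2w_{ij}\bar d_{ij}$ if $i\ne j$, and $-d(j,j+1)^2$ if $i=j$.
Therefore
\[
4\sum_{i<j}w_{ij}\bar d_{ij}=\omega(Z_0)+\sum_jd(j,j+1)^2=\cO(\gamma^2(\kappa+m)).
\]
The lemma follows, because $d(i,j+1)\le\bar d_{ij}+\gamma$ and $\sum_{i<j}w_{ij}=\cO(\gamma m)$.
\end{proof}

\begin{lem}\label{lem:sample}
There is a random set $S$ of pairs of positive weight with the following properties.
\begin{enumerate}
\item We always have $|S|=\cO(Lm)$, and the lines of $S$ have total length $\cO(L\gamma(\kappa+m))$.
\item The set $S$ always meets every product $A$ of two intervals with $w(A)>5\gamma$.
\item For all $a,b$, the number of pairs in $S$ separating $t_a$ and $t_b$ is always $\cO(L(1+d(a,b)/\gamma))$, and its expectation is $\cO(Ld(a,b)/\gamma)$.
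\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda:=cL/\gamma$ for a large constant $c$, and select every pair independently with probability $\min\{1,\lambda w_{ij}\}$.
A set $A$ with $w(A)\ge\gamma$ is missed with probability at most $e^{-cL}$.
By Chernoff's bound, any set $A$ contains more than $6\lambda(w(A)+\gamma)$ selected pairs with probability at most $2^{-6cL}$.

We apply the first estimate to those of the $\cO(m^4)$ products of two intervals made of whole groups that have weight at least $\gamma$.
We apply the second one to the $\cO(m^2)$ sets of pairs that separate the first vertices of two given groups, and to the $\cO(m)$ sets of pairs with an entry in a given group.
We also apply Markov's inequality to the total length of the selected lines, whose expectation is $\cO(L\gamma(\kappa+m))$ by Lemma~\ref{lem:area}.
As $m\le N^{\cO(1)}$, all the desired events hold together with probability at least $1/2$.
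We let $S$ be the selection conditioned on them.

Now (i) is immediate.
Shrinking two intervals to whole groups removes weight at most $4\gamma$ from their product, which gives~(ii).
Moving $t_a$ and $t_b$ to the first vertices of their groups gives the first part of~(iii).
The second part follows from~\eqref{eq:crofton}, since the conditioning at most doubles expectations.
\end{proof}

\subsection{Choosing the lines}

Lemma~\ref{lem:sample} will allow us to change from one line to the next at a cost of $\cO(\gamma)$.
However, a route using only lines of $S$ may need many changes.
We therefore add lines that skip over many pairs of $S$ at once.

We say that a pair $(i',j')$ \emph{dominates} a different pair $(i,j)$ if $i'\le i$ and $j'\ge j$.
The \emph{front} of a set of pairs is the list of its undominated members, sorted so that both coordinates strictly increase.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
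Let $S$ be as in Lemma~\ref{lem:sample}.
A \emph{box} is a set $S\cap(I\times J)$, where $I$ and $J$ are dyadic blocks of the sorted lists of the distinct first and second coordinates in $S$, respectively.
Consider a dyadic block of the front of a box, with first member $(i,j)$ and last member $(i',j')$.
If $i$ and $i'$ belong to the same side, we put the pair $(i,j')$ into $\Pi$, and we call $(i,j)$ and $(i',j')$ its \emph{parents}.
Each member of $S$ is a parent $\cO(L^3)$ times.
As $w_{ij}>0$, the edge $j$ lies on a later side than $i$, so
\[
i\le i'<j\le j'.
\]
From this order we see that if $(i,j')$ separates two boundary vertices, then so does one of its parents.
Moreover, \eqref{eq:rect} gives $d(i,j'+1)\le d(i,j+1)+d(i',j'+1)$.
Thus (i) and (iii) follow from the corresponding parts of Lemma~\ref{lem:sample}.

To prove (ii), let $0\le p<q<M$, and let $F$ be the front of $S':=\{(i,j)\in S: i\ge p,\ j<q\}$.
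The set $S'$ is divided into a grid of $\cO(L)\times\cO(L)$ boxes.
As both coordinates increase along $F$, we can cut $F$ into $\cO(L)$ runs such that each run lies in one box and has all its first coordinates on one side.

Each run is a contiguous part of the front of its box.
Indeed, let $x,z,y$ appear in this order on the front of the box, with $x,y\in F$.
A member of $S'$ dominating $z$ lies outside the box, so its first coordinate is below all of $I$ or its second coordinate is above all of $J$.
It would then dominate $x$ or $y$, respectively.
Hence $z\in F$.

Consequently, $F$ splits into $s=\cO(L^2)$ consecutive dyadic blocks of fronts of boxes, which contribute pairs $(a_1,b_1-1),\dots,(a_s,b_s-1)$ to $\Pi$.
Let $b_0:=p$ and $a_{s+1}:=b_{s+1}:=q$, and define
\[
A_r:=[p,a_r)\times[b_{r-1},b_r)\qquad\text{for }r=1,\dots,s+1.
\]
A member of $S\cap A_r$ would be equal to or dominated by some $(i,j)\in F$ with $i<a_r$ and $j\ge b_{r-1}$.
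The first inequality places $(i,j)$ before the $r$-th block, and the second one rules this out.
So $S\cap A_r$ is empty, and $w(A_r)\le5\gamma$.

We now build walks from $t_p$ to $t_{b_0},t_{b_1},\dots,t_{b_{s+1}}$ in turn.
The \emph{excess} of a walk is its length minus the distance between its ends.
Given a walk to $t_{b_{r-1}}$, we first extend it along the boundary to $t_b$, where $b:=\max\{b_{r-1},a_r\}$.
By~\eqref{eq:rect}, appending the edge $j$ increases the excess by $2w([p,j)\times\{j\})$ if this edge is a shortest path.
Otherwise the edge is a side by itself, and the increase is larger by at most $\gamma$.
Let $W$ be the extended walk.
If $r=s+1$, we are done.

Otherwise, let $Q$ be the line from $t_{a_r}$ to $t_{b_r}$.
As $p\le a_r\le b\le b_r$, the walks $W$ and $Q$ have a common vertex.
We follow $W$ to this vertex and continue along $Q$.
The two discarded parts connect $t_{a_r}$ to $t_b$, so by~\eqref{eq:rect} the new walk has length at most
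\[
\ell(W)+d(a_r,b_r)-d(a_r,b)=\big(\ell(W)-d(p,b)\big)+d(p,b_r)+2w\big([p,a_r)\times[b,b_r)\big).
\]
Altogether, step $r$ increases the excess by at most $2w(A_r)\le10\gamma$, apart from the single-edge sides, which add $\cO(\gamma L)$ over all steps.
The boundary parts used in different steps are edge-disjoint, so the final walk consists of $\cO(L^2)$ subpaths of lines and sides.
\end{proof}

\section{Triangulations}
\label{sec:triang}

In this section we prove Theorem~\ref{thm:triang}.
We decompose $T$ recursively into discs, apply Theorem~\ref{thm:disc} to each of them, and count the cycles formed by all the resulting lines.

\subsection{Decomposition into discs}

We grow a connected subgraph of $T$, called the \emph{skeleton}.
Initially it is the boundary of one triangle, and the open disc on the other side of this triangle is the \emph{root region}.
Every region $R$ will be a face of the skeleton at some time.
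Cutting along the skeleton turns the part of $T$ in the closure of $R$ into a disc $D(R)$, in which boundary vertices and edges of $R$ may have several copies.
We regard paths in $D(R)$ also as walks in~$T$.
The disc of the root region is $T$ itself.

Shortest paths in $D(R)$ are unique.
Indeed, two different paths with the same ends differ, modulo two, by the boundary of a nonempty set of triangles in $R$.
This boundary is nonzero in $T$ as well, so the two paths use different multisets of edges of $T$, and their lengths differ.

Let $\kappa(R)$ be the number of vertices of $Y$ in the open region $R$, and let $m(R):=1+\ell(\partial D(R))/\gamma$.
Every vertex of $D(R)$ has distance at most $\gamma$ from one of these $\kappa(R)$ vertices or from the boundary.
If $\kappa(R)=0$, then $R$ is a \emph{leaf}.

Otherwise we \emph{split} $R$, following the separator argument of~\cite{LT,Thorup}.
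Take a shortest path forest in $D(R)$ rooted at the boundary.
The duals of the inner edges outside this forest form a tree on the triangles.
Each such edge, together with the forest paths from its ends, divides $R$ into two open parts.
At most one of them contains more than $\kappa(R)/2$ vertices of $Y$, and we orient the dual edge towards that part if it exists.
Some triangle has no outgoing edge.
We add its three edges and the three forest paths from its corners to the skeleton.
These three paths are called \emph{spokes}, and spokes and triangle edges (including the initial ones) are called \emph{separators}.
The at most four new faces inside $R$ are the \emph{children} of $R$.
Each of them contains at most $\kappa(R)/2$ vertices of $Y$.
Note that a spoke is a shortest path to the previous skeleton, both in $D(R)$ and in~$T$.

\begin{lem}\label{lem:hierarchy}
The recursion has depth $\cO(L)$.
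There are $\cO(NL)$ separators, of total length $\cO(\gamma NL)$, and we have $\sum_R(\kappa(R)+m(R))=\cO(NL^2)$.
The boundary of each disc $D(R)$ consists of $\cO(L)$ sides, each of which is a copy of a subpath of a separator.
\end{lem}

\begin{proof}
The depth is $\cO(L)$ because $\kappa$ is halved in each step.
Regions of equal depth are disjoint, so $\sum_R\kappa(R)=\cO(NL)$, and there are $\cO(NL)$ splits.
Consider a spoke created in $R$.
Each of its vertices at distance more than $\gamma$ from its end is within distance $\gamma$ of a vertex of $Y\cap R$.
Two vertices more than $2\gamma$ apart cannot share this net vertex.
So the spoke has length $\cO(\gamma\kappa(R))$, which gives the bound on the total length.
Each skeleton edge occurs at most twice on the boundaries of the discs of one depth, so $\sum_Rm(R)=\cO(NL^2)$.
Finally, a split divides the old sides at no more than three new points, and it adds $\cO(1)$ subpaths of separators, each occurring at most twice on the boundary of a child.
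So the number of sides grows by $\cO(1)$ per level.
\end{proof}

Thus all discs $D(R)$ satisfy the assumptions of Section~\ref{sec:discs}.
We apply Theorem~\ref{thm:disc} to each of them independently, and from now on a \emph{line} is a line of one of the resulting sets~$\Pi$.
The \emph{core} of a spoke is the subpath formed by its vertices at distance more than $\gamma$ from its end on the previous skeleton.
We let $\mathcal W$ consist of all lines and all nonempty cores.
By Theorem~\ref{thm:disc}~(i) and Lemma~\ref{lem:hierarchy}, these are $\cO(NL^6)$ walks of total length $\cO(\gamma NL^6)$.

\subsection{Distances}

\begin{proof}[Proof of Theorem~\ref{thm:triang}~(i)]
Let $P$ be a shortest path in $D(R)$, where $R$ is not a leaf.
It meets each of the three new spokes in a subpath.
Hence it splits into $\cO(1)$ pieces, each of which is a subpath of a new separator or a shortest path in the disc of a child.
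In the latter case, an end of the piece lies on the boundary of this disc, unless it is an end of $P$ that is an inner vertex of $D(R)$.

We apply this to the shortest $u$-$v$-path in $T$, and recursively to every piece that has an end in the interior of its disc.
There are at most two such pieces per level.
We end up with $\cO(L)$ pieces.
Apart from at most two pieces in leaves, each is a subpath of a separator or a shortest path between two boundary vertices of a disc.
In a leaf, every vertex has distance at most $\gamma$ from the boundary, so we can reroute the exceptional pieces through boundary vertices at a cost of $\cO(\gamma)$.

We now replace every piece between two boundary vertices by the walk from Theorem~\ref{thm:disc}~(ii).
This adds $\cO(\gamma L^3)$ to the length.
The resulting walk consists of $\cO(L^3)$ subpaths of lines and separators, and of at most four paths of length at most $\gamma$.
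A subpath of a separator lies in a core, except for one part of length at most $2\gamma$.
\end{proof}

\subsection{Counting cycles}

Lines of different regions are shortest paths in different graphs, so they can meet several times.
The next lemma limits this effect, and it contains Theorem~\ref{thm:triang}~(iii).

\begin{lem}\label{lem:two}
If $P$ and $Q$ are shortest paths in $D(R)$ and $D(R')$, respectively, then their union in $T$ has cycle rank $\cO(L^2)$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of the initial three edges and the separators created by splitting proper ancestors of $R$ or $R'$.
Then $|\Sigma|=\cO(L)$, and $\bigcup\Sigma$ contains the boundaries of $R$ and~$R'$.
A member of $\Sigma$ is either disjoint from the open region $R$, or it is a shortest path or a single edge in $D(R)$.
In $D(R)$, the path $P$ meets each member of the second kind, and each side, in at most two subpaths.
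So we can cut $P$ into $\cO(L)$ pieces, each of which is contained in a member of $\Sigma$ or has its interior disjoint from $\bigcup\Sigma$.
We cut $Q$ in the same way.
In $T$, every piece is a path or a cycle.

By~\eqref{eq:union}, it suffices to show that the intersection of any two pieces has $\cO(1)$ components.
If both lie in members of $\Sigma$, this holds because they are shortest paths in $T$ or single edges.
If exactly one does, they can meet only in the ends of the other.
If neither does and both come from the same path, they can also meet only in their ends.
In the remaining case, suppose that their interiors have common vertices $x$ and $y$.
Then both interiors lie in one face of $\bigcup\Sigma$, and this face is contained in $R\cap R'$.
The two subpaths between $x$ and $y$ are therefore available in both discs, so they coincide by uniqueness of shortest paths.
\end{proof}

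Many lines may share a vertex without crossing each other, so we cannot afford to count all pairs of lines that meet.
Instead we count crossings in a drawing.
We thicken $T$, replacing each vertex by a small \emph{patch} and each edge by a thin \emph{strip}.
A \emph{drawing} represents each line by a curve in general position that runs through the corresponding sequence of patches and strips, with all crossings inside patches.

\begin{lem}\label{lem:drawing}
The lines have a drawing whose expected number of crossings is $\cO(NL^{11})$.
\end{lem}

\begin{proof}
We process the regions from the root downwards.
We also draw the skeleton inside the thickening as it grows, such that curves cross it only inside patches and avoid its vertices.
Crossings with the skeleton are not counted.
Every curve will stay in its region and end on the boundary of this region.

When we reach a region $R$, its part of the thickening is a thickening of $D(R)$.
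The curves drawn so far meet $R$ in \emph{old arcs} with both ends on the boundary.
Each old arc follows a subpath of a line of an ancestor of $R$, and hence a shortest path in $D(R)$ between two boundary vertices, possibly of length zero.
For each pair $(i,j)$ chosen in $D(R)$ we add a \emph{new arc} along its line.
It starts on the boundary edge $i$ in the patch of $t_i$, closer to the strip of this edge than all ends of old arcs.
It ends on the boundary edge $j$ in the patch of $t_{j+1}$ in the same manner.

We now redraw all arcs in $R$, keeping their ends and their underlying paths, so as to minimize the number of crossings.
Then no arc crosses itself.
If two arcs crossed twice, they would follow the same path between the two crossings, and exchanging these parts would remove both crossings.
So two arcs cross once if their ends alternate on the boundary of $R$, and otherwise not at all.
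Two old arcs with alternating ends crossed before as well.
Therefore the number of crossings grows by at most the number of alternating pairs of arcs that involve a new arc.

An old arc from $t_a$ to $t_b$ alternates with the new arc of $(i,j)$ exactly if $(i,j)$ separates $t_a$ and~$t_b$.
The old arcs do not depend on the random choice in $R$.
By Theorem~\ref{thm:disc}~(iii), the expected number of these alternations is $\cO(L^4/\gamma)$ times the total length of the old arcs.
Over all regions of one depth, this length is $\cO(\gamma NL^6)$.
Summing over all depths gives $\cO(NL^{11})$.

If the new arc of $(i,j)$ alternates with another new arc, then the pair of the latter separates $t_i$ and $t_{j+1}$, or $t_i$ and $t_{i+1}$, or $t_j$ and $t_{j+1}$.
By Theorem~\ref{thm:disc}~(iii) there are $\cO(L^4(1+d(i,j+1)/\gamma))$ such pairs.
Summing over all lines gives $\cO(NL^{10})$.
\end{proof}

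We fix an outcome of the random choices for which there is a drawing with $\cO(NL^{11})$ crossings.
All other properties of $\mathcal W$ proved above hold for every outcome.

\begin{proof}[Proof of Theorem~\ref{thm:triang}~(ii)]
Let $U_0$ be the union of all lines.
Removing the crossings cuts the curves into $a=\cO(NL^{11})$ disjoint segments.
We call a face of $U_0$ \emph{adjacent} to a segment if, in the strip of some edge on its boundary, this segment is the one closest to the face.
This defines a planar bipartite graph.
By Lemma~\ref{lem:bip}, at most $2a$ faces have three or more neighbors.
By planarity, the remaining faces have at most $a+3a$ different neighborhoods.
All faces with a given neighborhood of size at most two are faces of the union of the same two lines, so by Lemma~\ref{lem:two} there are $\cO(L^2)$ of them.
Hence $\cyc(U_0)=\cO(NL^{13})$.

It remains to add the cores.
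A core has distance more than $\gamma$ from all earlier spokes, so cores from different splits are more than $\gamma$ apart in $T$.
A line $P$ therefore meets only $\cO(1+\ell(P)/\gamma)$ cores, and there are $\cO(NL^6)$ pairs of a line and a core that meet.
By Lemma~\ref{lem:two} and~\eqref{eq:inter}, each such intersection has $\cO(L^2)$ components.
Moreover, a core meets at most two other cores, each in a subpath.
By~\eqref{eq:union}, adding the cores one at a time increases the cycle rank by $\cO(NL^8)$ in total.
\end{proof}

\section{General plane graphs}
\label{sec:general}

In this section we prove the results stated in the introduction.
Let $G$, $X$, $\beta$ and $K$ be as in~\eqref{eq:K}.
We may assume that $G$ has at least one edge.

\subsection{Filling the faces}

Consider a face $f$ with $\ell(f)\ge\beta$, and let $s:=\lceil\ell(f)/\beta\rceil$.
We choose $4s$ equally spaced points on its boundary walk, called \emph{feet}, and make them vertices by subdividing edges.
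We place a square grid with $(s+1)\times(s+1)$ vertices inside $f$ and join its $4s$ outer vertices to the feet in cyclic order.
For the moment, all new edges get length $\beta$.
Two outer grid vertices that are $r\le2s$ steps apart along the outer cycle are at least $r/2$ steps apart in the grid, while their feet have distance at most $r\beta/4$.
So no distance in $G$ decreases.
After doing this for all long faces, every face has length at most $4\beta$.
From now on $G$ denotes the subdivided graph, whose edges have length at most $\beta$, and $X'$ consists of $X$ and all feet.

Next we insert a vertex into every face and join it to all corners of the face.
This yields a triangulation $T$.
We call the edges of $T$ outside $G$ \emph{artificial}, and we now set all their lengths to $4\beta$.
A walk with $r$ artificial edges and no other edges that joins two vertices of $G$ has length $4\beta r$.
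Its ends have distance at most $\beta r$ in $G$, because two edges through the center of a face can be replaced by a path of length at most $2\beta$ in the previous graph.

We finally perturb all lengths by factors so close to $1$ that only the constants in our results are affected, making them generic.
Then the following holds.
\begin{equation}\label{eq:artificial}
\parbox{0.85\textwidth}{A walk of artificial edges between two vertices of $G$ is at least twice as long as the distance of its ends in $G$.}
\end{equation}
In particular, shortest paths in $G$ are shortest paths in $T$.
Let $\gamma:=6\beta$.
The set $X'$ and the grid vertices form a $\gamma$-net of $T$ of size $\cO(K)$.
We apply Theorem~\ref{thm:triang} with $N=\cO(K)$ and obtain $\mathcal W$ and $U$.

\subsection{Local connections}

The walks in Theorem~\ref{thm:triang}~(i) leave $U$ in a few short places.
The next lemma bridges all possible such gaps while creating few cycles.

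\begin{lem}\label{lem:local}
There is a spanning subgraph $H$ of $G$ that contains all edges of $U\cap G$, has cycle rank $\cO(NL^{13})$, and satisfies
\[
\dist_H(x,y)=\cO\big(L^3(\dist_G(x,y)+\gamma)\big)\qquad\text{for all vertices }x,y.
\]
It consists of a subgraph of total length $\cO(\gamma NL^8)$ containing $X$, and of trees attached to this subgraph at single vertices.
\end{lem}

\begin{proof}
We first cluster $G$ as in~\cite{MPVX}.
Each $c\in X'$ draws an independent exponential variable $\xi_c$ with mean $\gamma$, and each vertex $v$ joins the cluster of the center $c$ maximizing $\xi_c-\dist_G(c,v)$.
The shortest path from a vertex to its center stays in its cluster, and these paths form a tree rooted at the center.
With probability at least $3/4$, all clusters have radius $\cO(\gamma L)$.

If the cluster of $c$ meets the ball of radius $2\gamma$ around a vertex $x\in X'$, then $\xi_c-\dist_G(c,x)$ is within $4\gamma$ of the largest such value.
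Condition on the $(r+1)$-st largest value and on which $r$ centers exceed it.
As the exponential distribution is memoryless, all of them exceed it by at most $4\gamma$ with probability at most $(1-e^{-4})^r$.
By a union bound over $X'$, we can therefore fix a clustering with radius $\cO(\gamma L)$ in which every walk of length at most $\gamma$ meets $\cO(L)$ clusters.
Let $E_0$ contain one edge between any two adjacent clusters.
By planarity, $|E_0|=\cO(N)$.

We cut the parts of the walks of $\mathcal W$ that lie in $G$ into subwalks of length at most $\gamma$, called \emph{lanes}.
Each vertex of $X'$ and each end of an edge of $E_0$ also counts as a lane.
As artificial edges have length $\Omega(\gamma)$, this can be done with $J=\cO(NL^6)$ lanes.
Each lane independently receives a rank in $\{0,\dots,\lceil\log_2J\rceil\}$, which is at least $r$ with probability $2^{-r}$.

For each lane and each cluster it meets, we fix a common vertex, independently of the ranks.
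From there we follow the tree of the cluster towards the center, and we stop at the first vertex that lies on a lane of higher rank, or at the center.
We call this path a \emph{ramp}.
There are $\cO(JL)$ ramps, each of length $\cO(\gamma L)$.
The graph $H$ consists of all lanes, all ramps, the edges $E_0$, and the tree edge to the parent of every vertex that lies on no lane.
The lanes, the ramps and $E_0$ have total length $\cO(\gamma NL^8)$, and the other edges form trees attached to them at single vertices.

To get from a vertex to its center, we follow the tree to the first lane and then alternate between lanes and ramps of this cluster.
The rank increases after each ramp, so this walk has length $\cO(\gamma L^2)$.
Using $E_0$, centers of adjacent clusters also have distance $\cO(\gamma L^2)$ in $H$.
So the ends of any path of length at most $\gamma$ have distance $\cO(\gamma L^3)$ in $H$, which implies the claimed bound on distances.

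It remains to count cycles.
Call an edge of a ramp a \emph{departure} if it lies on no lane, but its end farther from the center does.
Every vertex outside the lanes contributes one vertex and one tree edge to $H$.
As $H$ is connected, we obtain
\[
\cyc(H)\le1+\cyc(U)+|E_0|+\#\{\text{departures}\}.
\]
A ramp is a shortest path in $T$.
By Theorem~\ref{thm:triang}~(iii) and~\eqref{eq:inter}, it leaves any one lane $\cO(L^2)$ times.
Order the lanes by their first appearance on the tree path from the start of the ramp to the center.
If the lane at which the ramp starts has rank $r$, then the expected number of lanes met before the last vertex of the ramp is $\cO(2^r)$; for the top rank this holds because $J\le2^r$.
Averaging over $r$ gives $\cO(L)$.
Hence the expected number of departures is $\cO(JL\cdot L\cdot L^2)=\cO(NL^{10})$, and we fix ranks that achieve this bound.
\end{proof}

\subsection{Spanners, contractions and surfaces}

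\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Let $H$ be the graph from Lemma~\ref{lem:local}.
For vertices $u,v$ of $G$, consider the walk from Theorem~\ref{thm:triang}~(i).
It is longer than $\dist_G(u,v)$ by $\cO(\gamma L^3)$, so by~\eqref{eq:artificial} it has $\cO(L^3)$ artificial edges.
Mark these edges and the $\cO(L^3)$ exceptional subwalks.
There are $\cO(L^3)$ maximal marked subwalks, they have total length $\cO(\gamma L^3)$, and their ends lie in~$G$.
All unmarked edges lie in $H$.
Replacing the marked subwalks by shortest paths in $H$ shows that $\dist_H(u,v)\le\dist_G(u,v)+\cO(\gamma L^6)$.

To undo the subdivisions, we keep an original edge exactly if all its parts lie in $H$.
This only removes dead ends, so it changes neither the cycle rank nor any distance between original vertices.
The resulting graph has $n-1+\cyc(H)$ edges, and the bound on the length of $H^\circ$ follows from the last part of Lemma~\ref{lem:local}.
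\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $H$ and $H^\circ$ be as in Theorem~\ref{thm:spanner}, and let $V^*$ consist of $X$ and all vertices of degree at least three in $H^\circ$.
All leaves of $H^\circ$ belong to $X$, so $|V^*|\le2k+2\cyc(H)=\cO(K\log^{13}K)$.
Let $C$ be the edge set of a shortest path forest of $H$ rooted at $V^*$.
For $x,y\in V^*$ such that $\bar x$ and $\bar y$ are adjacent in $H/C$, we give the edge between them the length $\dist_H(x,y)$.

We claim that $\dist_{H/C}(\bar x,\bar y)=\dist_H(x,y)$ for all $x,y\in V^*$.
The triangle inequality gives one direction.
For the other, note that a shortest $x$-$y$-path in $H$ lies in $H^\circ$.
Between two consecutive vertices of $V^*$ on this path, all vertices have degree two in $H^\circ$, so each of them is merged with one of these two.
The two super-vertices are therefore adjacent, which proves the claim.
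Every vertex has distance $\cO(\beta\log^6K)$ in $H$ from $X$, and hence from the root of its tree.
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
If $B\ge n$, any spanning tree will do.
Otherwise let $\beta:=B/(c\log^6n)$ for a large constant $c$.
A connected graph with unit length edges has a $\beta$-net of size $\cO(1+n/\beta)$.
Moreover, $\sum_f\ell(f)^2=\cO(n^2)$ after discarding parallel edges, and if the sum in the statement exceeds $n^3$ there is nothing to prove.
So we may assume that $\log K=\cO(\log (cn))$, and Theorem~\ref{thm:spanner} gives the result for sufficiently large $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
For every $\eta>0$, a Riemannian sphere is $(1+\eta)$-bi-Lipschitz homeomorphic to a surface glued from finitely many Euclidean triangles.
By choosing $\eta$ small and replacing $\beta$ by $2\beta$, we may assume that the sphere is such a surface.
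Refine it so that all points of $X$ are vertices and all triangles have perimeter less than $\beta$.
Then add a shortest curve between any two of these vertices.
The curves are straight inside each triangle, so the resulting plane graph has convex faces of length less than $\beta$.
In this graph, $X$ is a $2\beta$-net, and distances within $X$ are those of the surface.
Apply Theorem~\ref{thm:spanner}, and suppress all vertices of degree two of $H^\circ$ that are not in $X$.
The number of remaining vertices and edges is $\cO(k+\cyc(H))$, as in the proof of Theorem~\ref{thm:minor}.
\end{proof}

\end{document}
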